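# The Minimum Age of Gossip in Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends updates to $n$ nodes that gossip as Poisson processes, and every sender has the same rate budget. Yates bounded the average version age when the nodes form a symmetric complete graph. This work minimizes the average age over all networks, which may be directed and have arbitrary link rates and unequal receive rates. For every $n$ and every allocation of the source rate, no network improves on the complete graph by as much as $3/(2n)$ in normalized age. When the source updates the nodes uniformly and $n$ is large, the complete graph is exactly optimal. The optimal networks are precisely those in which every pair of nodes has the same two-way rate as in the complete graph. They include all regular tournaments.

## I. Introduction

In a gossip network, each node forwards its latest update to randomly chosen neighbors. Yates [1] gave a recursion for the average version age in any such network and showed that the age on the complete graph grows as $\log n$. The complete graph has since been the benchmark for other topologies [3].

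It is not clear that this benchmark is the best possible. A node with a fixed budget can add a link only by slowing its other links. A designer could also orient the links, so that a node never wastes a message on the node that informed it, or could send extra traffic to selected relays.

This work shows that in large networks none of these choices helps. The main tool is an entropy identity for the set of nodes that hold a fresh update. It bounds the product of the wasted-message rates over all stages of dissemination. A stability analysis then turns this bound into exact optimality.

## II. System Model and Summary of Results

We use the model of [1]. The source, node $0$, generates versions at Poisson rate $\lambda_{00}$. The other nodes form the set $\mathcal N=\{1,\dots,n\}$, with $n\ge2$. Node $i$ sends its current version to $j\in\mathcal N$ at Poisson rate $\lambda_{ij}$, with $\lambda_{jj}=0$, and the receiver keeps the fresher version. The only constraint is the budget
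$$\sum_{j\in\mathcal N}\lambda_{ij}\le\lambda,\qquad i=0,1,\dots,n.$$
Let $\bar v_j$ be the limiting expected number of versions by which node $j$ lags the source, and let $V=\frac1n\sum_j\bar v_j$. The source is *uniform* if $\lambda_{0j}=\lambda/n$ for all $j$, as in [1, Theorem 2].

With $H_n=\sum_{k\le n}1/k$, that theorem states that the complete graph $\lambda_{ij}=\lambda/(n-1)$ with a uniform source satisfies
$$\Big(1-\frac1n\Big)H_n+\frac1{n^2}\le\frac{\lambda}{\lambda_{00}}V\le H_n.\tag{1}$$
The exact value of the middle term, computed in Section IV, is
$$a_n=\sum_{k=0}^{n-1}\frac{n-1}{n-1+kn}.$$
Our first result holds for all networks. Here $\gamma$ is Euler's constant.

**Theorem 1.** *For every $n\ge2$ and all rates within the budget, including any allocation of the source rate,*
$$\frac{\lambda}{\lambda_{00}}V>\Big(1-\frac1n\Big)H_n+\frac{2\gamma-1}{n}>a_n-\frac{3}{2n}.$$

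In particular, for $n\ge7$ the lower bound in (1) holds in every network.

To state the main result, define the symmetric matrix $A$ with zero diagonal, the vector $u$, and the number $\varepsilon$ by
$$A_{ij}=\frac{\lambda_{ij}+\lambda_{ji}}{\lambda}-\frac2{n-1},\qquad u_j=\sum_{i\in\mathcal N}\frac{\lambda_{ij}}\lambda-1,\qquad\varepsilon^2=\sum_{i\ne j}A_{ij}^2.$$
We call a network *balanced* if $A=0$.

**Theorem 2.** *There are absolute constants $n_0$ and $c_*>0$ such that every network with $n\ge n_0$ nodes and a uniform source satisfies*
$$V\ge\frac{\lambda_{00}}{\lambda}a_n,$$
*with equality if and only if it is balanced. If every node uses its full budget, then*
$$\frac{\lambda}{\lambda_{00}}V\ge a_n+\frac{c_*}{n}\min\Big\{1,\ \varepsilon^2\log n+\sum_ju_j^2\Big\}.\tag{2}$$

Theorem 1 is proved in Section V and Theorem 2 in Section VI.

We use the following representation of Maranzatto and Michelen [2, Theorem 2 and Section 1.1]. Give the links independent exponential lengths with rates $\lambda_{ij}$, and let $T_j$ be the distance from $0$ to $j$. Then $\bar v_j=\lambda_{00}\mathbb ET_j$.

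By memorylessness, the informed set $\{j:T_j\le t\}$ is a Markov chain. From state $S$ it adds $j\notin S$ at rate
$$\Lambda_j(S)=\lambda_{0j}+\sum_{i\in S}\lambda_{ij}.$$
Let $S_k$ be its state of size $k$, and let $\tau_k$ be the expected time spent at that size. We scale $\lambda=\lambda_{00}=1$ from now on, so that
$$nV=\sum_{k=0}^{n-1}(n-k)\tau_k.\tag{3}$$

Raising a rate cannot increase $V$. With a uniform source, raising a gossip rate strictly decreases $V$, since the link lies on a shortest path with positive probability. We may therefore assume that all budgets are fully used and that $V<\infty$. Note that a balanced network necessarily uses its full budgets.

## III. Related Work

The order of growth of the age is known for rings and clustered networks [4], grids and related graphs [5], and random and bipartite graphs [6]. For bounded-degree graphs it is determined by ball growth [2]. These results do not separate networks whose ages are all of order $\log n$. Age-aware protocols that share a common budget can reach bounded age [7], but they are outside the present model.

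For undirected graphs with rates $\lambda/\deg(i)$, it is stated in [6, Appendix A] that adding an edge never increases any age. This is used in [8] to conclude that the complete graph is best. That monotonicity fails, however. For $n=3$ and the single edge $\{1,2\}$, the recursion of [1] gives $\bar v_2=15/8$, and adding the edge $\{1,3\}$ raises this to $48/25$.

The closest general bound is due to Fibich and Levin [9], who study the same Markov chain as a model of product adoption. For a uniform source and *receive* rates at most $1$, their comparison with the logistic curve gives $V\ge\log(n+1)$. This is below $a_n$ by $\gamma+o(1)$. They conjecture that, under their receive-rate normalization, the finite complete graph is fastest at every time. Our constraint is on send rates, and our objective is the mean.

The identity in Section V compares a forward step of the chain with a backward step. This idea is familiar from fluctuation relations [10], and the way we use it resembles entropy bounds for counting walks [11].

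## IV. Applications of Theorem 2

### A. Balanced networks

Write $\beta=1/(n-1)$. The useful and wasted message rates in state $S$ are
$$r(S)=\sum_{j\notin S}\Lambda_j(S),\qquad w(S)=\sum_{j\in S}\Lambda_j(S),\qquad r(S)+w(S)=|S|+1.$$
In every network, their averages over all $k$-sets are
$$r_k=(n-k)c_k,\qquad w_k=kc_{k-1},\qquad\text{where }c_k=\frac1n+k\beta.$$

In a balanced network with a uniform source, $w(S)=w_k$ and $r(S)=r_k$ for every $k$-set. Hence $\tau_k=1/r_k$, and (3) gives $V=\frac1n\sum_{k<n}1/c_k=a_n$. Expanding the sum,
$$a_n=\Big(1-\frac1n\Big)\sum_{m=1}^n\frac1{m-1/n}\le\Big(1-\frac1n\Big)H_n+\frac{\pi^2}{6n}.\tag{4}$$

For odd $n$, place the nodes on a circle and let each send at rate $2\beta$ to its next $(n-1)/2$ successors. This network is balanced, as is any regular tournament with these rates. The optimum is thus attained with half of the directed links of the complete graph.

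### B. Undirected graphs

With rates $1/\deg(i)$ on an undirected graph, balance requires every pair of nodes to be adjacent. So for $n\ge n_0$, the complete graph is the unique undirected graph of minimum average age. Since its nodes all have the same age, it also uniquely minimizes the age of the worst node.

## V. Entropy Analysis of the Informed Set

We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm. The symbol $\lesssim$ hides an absolute constant. Let $P=(\lambda_{ij})_{i,j\in\mathcal N}$, let $J$ be the all-ones matrix, and let $P^*=\beta(J-I)$.

### A. The entropy identity

Let $p(S)$ be the expected time spent in $S\ne\mathcal N$, so that $\mathbb P(S_k=S)=p(S)r(S)$ when $|S|=k$. Put
$$g(S)=\binom nkr_kp(S),\qquad g(\mathcal N)=1.$$
For a function $f$ on $k$-sets, let $\langle f\rangle_k$ be the uniform average of $gf$.

A *transition at level $k$* is a pair $(S,j)$ with $|S|=k$ and $j\in S$. Let $\mathsf E_k$ be the uniform average over these pairs, and write
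$$g^+=g(S),\qquad g^-=g(S\setminus\{j\}),\qquad W=\Lambda_j(S)/c_{k-1}.$$
The $k$th jump of the chain has density $Wg^-$ under $\mathsf E_k$. Define
$$x_k=\mathsf E_k[Wg^+]=\frac{\langle w\rangle_k}{w_k},\qquad d_k=\mathbb E\log g(S_k),\qquad s_k=\mathsf E_k[W\rho(g^-,g^+)],$$
where
$$\rho(a,b)=b-a-a\log(b/a)\ge(\sqrt b-\sqrt a)^2,\qquad\rho(0,b)=b.$$

Let $q_k$ be the law of $S_k$. For $k<n$, let $\pi_k$ be the law on $k$-sets with density $r/r_k$. Then $d_k$ is the relative entropy of $q_k$ with respect to $\pi_k$. Thus $d_k\ge0$, and $d_0=d_n=0$. Also $x_n=1$.

Since $\mathsf E_k[Wg^-\log(g^+/g^-)]=d_k-d_{k-1}$, the definition of $s_k$ and Jensen's inequality give
$$x_k-1=s_k+d_k-d_{k-1},\qquad\log x_k\ge d_k-d_{k-1}.\tag{5}$$
Summing over $k$,
$$G:=\sum_{k=1}^ns_k=\sum_{k=1}^n(x_k-1),\qquad\sum_{k=1}^{n}\log x_k\ge0.\tag{6}$$

Set $t_k=w_k/(k+1)$. From $\langle r\rangle_k=r_k$ and $r+w=k+1$ we obtain
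$$r_k\tau_k=\langle1\rangle_k=1+t_k(x_k-1).\tag{7}$$
Substitution in (3) yields
$$nV=(n+1)H_n-n+\sum_{k=1}^{n-1}b_kx_k,\qquad b_k=\frac{k}{k+1}\,\frac{c_{k-1}}{c_k}.\tag{8}$$
Here $b_k$ increases with $k$, with $b_1\ge1/6$, $0\le1-b_k\le2/k$, and $b_{k+1}-b_k\le2/k^2$.

The complete graph has $x_k=1$ for all $k$. By (5), (8) and summation by parts, the total excess age therefore satisfies
$$\mathcal E:=n(V-a_n)=\sum_{k=1}^nb_k(x_k-1)\ge\frac G6-2\sum_{k=1}^{n-1}\frac{d_k}{k^2}.\tag{9}$$

### B. Proof of Theorem 1

Let $\varphi(x)=x-1-\log x\ge0$. The product $\prod_{k<n}b_k$ telescopes to $1/(n(n+1))$, so (8) becomes
$$nV=(n+1)H_n-1-\log\big(n(n+1)\big)+\sum_{k<n}\varphi(b_kx_k)+\sum_{k<n}\log x_k.\tag{10}$$
Both sums are nonnegative, the second by (6). The sequence $H_n-\frac12\log(n(n+1))$ decreases strictly to $\gamma$. Hence
$$nV>(n-1)H_n+2\gamma-1.$$
The second inequality of the theorem follows from (4), because $\pi^2/6+1-2\gamma<3/2$. ∎

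### C. Nearly optimal networks

**Lemma 1.** *Suppose that the source is uniform, $n\ge3$ and $\mathcal E\le1$. Then*
$$\sum_k(x_k-1)^2\lesssim1,\qquad G\lesssim1,\qquad d_k\lesssim\sqrt k,\qquad\varepsilon^2\lesssim s_2+d_2,\qquad|P|\lesssim1.$$

*Proof.* The two sums in (10) total at most $5/2$. Thus the numbers $b_kx_k$ are bounded above and away from zero, and $\sum(b_kx_k-1)^2\lesssim1$. This gives the first bound. It also gives the second, since $G=\sum\varphi(x_k)+\sum\log x_k$. The third follows from $d_k\le\sum_{l\le k}(x_l-1)$.

With a uniform source, $g=1$ on singletons and $g=(w/w_2)(r_2/r)$ on pairs. So $x_2$ is $r_2/w_2^2$ times the average of $w^2/(3-w)$ over pairs. This function of $w$ has second derivative at least $2/3$, and $w(\{i,j\})-w_2=A_{ij}$. Therefore $\varepsilon^2\lesssim x_2-1=s_2+d_2$. Finally, $0\le\lambda_{ij}\le2\beta+A_{ij}$ for $i\neq j$, which bounds $|P|$. ∎

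## VI. Exact Optimality

Both propositions below concern sequences of networks with $n\to\infty$, a uniform source, and $\mathcal E\le1$.

**Proposition 1.** *Along a subsequence, $d_k\to0$ for every fixed $k$.*

**Proposition 2.** *If $G\to0$ and $\varepsilon\to0$, then for all large $n$,*
$$\varepsilon^2\log n+|u|^2\lesssim G\qquad\text{and}\qquad\mathcal E\ge G/7.$$

### A. Proof of Theorem 2

If (2) fails for every choice of constants, there is a sequence of networks with $n\to\infty$ and
$$\mathcal E<\delta_n\min\{1,\varepsilon^2\log n+|u|^2\},\qquad\delta_n\to0.$$
Pass to the subsequence of Proposition 1. Since $d_k\lesssim\sqrt k$, dominated convergence in (9) gives $G\to0$. Lemma 1 then gives $\varepsilon\to0$, and Proposition 2 gives a contradiction.

This proves (2). The remaining claims follow from Section IV-A and the strict monotonicity noted in Section II. ∎

### B. Proof of Proposition 1

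We approximate the first stages of dissemination by a branching process. We then show that a persistent imbalance would make $\sum s_k$ unbounded. In this subsection, $o(1)$ refers to $n\to\infty$ with all other parameters fixed. Set $x_k=1$ and $s_k=0$ for $k>n$.

**Step 1: Most receive rates are close to 1.** For fixed $k$, Lemma 1 and (7) give
$$\langle1\rangle_k\to1,\qquad\mathbb Ew(S_k)\le(k+1)x_kw_k/r_k\to0.$$
The relative entropy of $q_k$ with respect to the uniform law is at most $d_k+o(1)$.

Let $m_k=(\mathbb P(j\in S_k))_j$. List the elements of $S_k$ in random order, and apply subadditivity of entropy and Pinsker's inequality. This gives
$$|m_k-(k/n)\mathbf1|_1\lesssim k^{3/4}+o(1).$$
The law of the next node informed is, in $\ell^1$,
$$m_{k+1}-m_k=\frac{\mathbf1/n+P^Tm_k}{k+1}+o(1)=\frac{\mathbf1+u}{n}+O(k^{-1/4})+o(1).$$
Summing over $K\le k<2K$ gives $|u|_1/n\lesssim K^{-1/4}+o(1)$. As $K$ is arbitrary, $|u|_1=o(n)$.

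**Step 2: A regular approximation of $P$.** Regard $n\lambda_{ij}$ as a random variable by drawing $(i,j)$ uniformly. Its second moment $|P|^2$ is bounded, so along a subsequence it converges in law to a square-integrable limit. If $L_n\to\infty$ slowly enough, then $\min(n\lambda_{ij},L_n)$ converges to that limit in law and in second moment. Its square is then uniformly integrable.

Replace $\lambda_{ij}$ by $\min(\lambda_{ij},L_n/n)/\max(1,1+u_j)$. The total mass removed is at most $n|P|^2/L_n+|u|_1=o(n)$. Restore each row sum to 1 by spreading its missing mass equally over the other $n-1$ nodes. The resulting stochastic matrix $P'$ has zero diagonal and three properties:

1. $\sum_{ij}|P'_{ij}-P_{ij}|=o(n)$.
2. Its column sums are at most $1+o(1)$.
3. The variables $(nP'_{ij})^2$ are uniformly integrable.

In this subsection put $M=P'-P^*$. Then $|M|\lesssim1$ and $\operatorname{tr}M=0$. By Jensen's inequality, the variables $\kappa_j=n\sum_iM_{ij}^2$ are uniformly integrable when $j$ is drawn uniformly.

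**Step 3: The branching process.** The source has children at rate 1, with uniform labels in $\mathcal N$. An individual labeled $i$ has children at rate 1, with labels drawn from row $i$ of $P'$. Let $\xi_1,\xi_2,\dots$ be the labels in order of birth. They are independent of the population size $N_t$, and
$$\mathbb P(N_t=k)=e^{-t}(1-e^{-t})^k.$$

By property 2, each $\xi_a$ has point probabilities at most $(1+o(1))/n$. Given a common history $S$ of size $k$, the next label and the next informed node can be coupled to disagree with probability at most $w(S)+\sum_{i\in S}\sum_j|P'_{ij}-P_{ij}|$. This has expectation $o(1)$. So we may arrange that $S_k=\{\xi_1,\dots,\xi_k\}$ with probability $1-o(1)$.

Let $Z_k$ be the vector of label counts among $\xi_1,\dots,\xi_k$, and put
$$\mu_k=\mathbb EZ_k,\qquad\Pi_k=\mathbb EZ_kZ_k^T-\operatorname{diag}\mu_k,\qquad E_k=n\Pi_k-k(k-1)J/n.$$
Conditioning on $Z_k$ shows that $\Pi_{k+1}-\Pi_k$ equals
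$$\frac{\mu_k\mathbf1^T/n+(\Pi_k+\operatorname{diag}\mu_k)P'}{k+1}$$
plus its transpose.

The vectors $n\mu_k-k\mathbf1$ and $P'^T\mathbf1-\mathbf1$ have bounded entries and $\ell^1$ norm $o(n)$. Also $\Pi_k\mathbf1=(k-1)\mu_k$. With property 3, these facts give the following estimates in Frobenius norm:
$$\mu_k\mathbf1^T=kJ/n+o(1),\qquad n(\operatorname{diag}\mu_k)P'=kP'+o(1),$$
$$JP'/n=J/n+o(1),\qquad E_kJ/n=o(1),\qquad P'=J/n+M+o(1).$$
By induction, $|E_k|$ is bounded for fixed $k$, and $E_k=C_k-kI+o(1)$, where
$$C_0=0,\qquad C_{k+1}=C_k+I+\frac{M^TC_k+C_kM}{k+1}.$$

In particular, for $a\ne b$ the density of $(\xi_a,\xi_b)$ with respect to a uniform pair is bounded in $L^2$. By property 3 and Cauchy–Schwarz, $nP'(\xi_a,\xi_b)$ is uniformly integrable. Moreover, $P'$ exceeds $P$ only through the restored mass. The coupling therefore gives
$$n\mathbb Ew(S_k)\ge k+n\sum_{ij}\Pi_k(i,j)P'_{ij}-o(1)=k^2+\operatorname{tr}(MC_k)-o(1).$$
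Since $p(S)\ge q_k(S)/(k+1)$ and $nw_k\to k^2$, it follows that
$$k^2(x_k-1)\ge\operatorname{tr}(MC_k)-o(1).\tag{11}$$

Define $\zeta_j=\sum_{a\le k}(nP'(\xi_a,j)-1)=n((P'-J/n)^TZ_k)_j$. The same estimates give
$$\frac1n\sum_j\big|\mathbb E\zeta_j^2-n(M^TC_kM)_{jj}\big|=o(1).\tag{12}$$

The recursions above multiply norms by $1+O(1/k)$. Thus the quantities in (11) and (12) are bounded by a fixed polynomial in $k$, uniformly in $n$, and we may average over $k=N_t$. The matrix $C(t)=\mathbb EC_{N_t}$ solves $C'=e^tI+M^TC+CM$, so
$$C(t)=\int_0^te^{t-s}e^{sM^T}e^{sM}\,ds.$$

Let $\sigma_i$ be the singular values of $e^{sM}$. Their product is 1, because $\operatorname{tr}M=0$. Hence
$$\Phi(s):=|e^{sM}|^2-n=\sum_i\varphi(\sigma_i^2)\ge0,\qquad\|e^{sM}\|^2\le2(1+\Phi(s)).$$
Put $\Psi(t)=\int_0^te^{-s}\Phi(s)\,ds$. Integration by parts gives $2\operatorname{tr}(MC(t))=\Phi(t)+e^t\Psi(t)$. Thus (11) implies
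$$\sum_k\mathbb P(N_t=k)k^2(x_k-1)\ge\tfrac12e^t\Psi(t)-o(1).\tag{13}$$
By Lemma 1 and Cauchy–Schwarz, the left side is $O(e^{3t/2})$. So $\Psi(t)\lesssim e^{t/2}$ for large $n$.

Let $\nu_j(t)=\mathbb E\zeta_j^2$, evaluated at $k=N_t$. We have $C(t+1)=e^tC(1)+e^{M^T}C(t)e^M$ and $\|C(t)\|\le2e^t(1+\Psi(t))$. So (12) gives
$$\nu_j(t)+\nu_j(t+1)\lesssim\kappa_je^t(1+\Psi(t))+\text{error}_j,\tag{14}$$
where the errors have average absolute value $o(1)$.

**Step 4: An upper bound on $x_k$.** Fix $0<c\le1/8$. Since $\mathsf E_kg^\pm\to1$,
$$x_k-1=\mathsf E_k[(W-1)(g^+-g^-)]+o(1).$$
Maximizing over $b$ shows that $\theta(b-a)\le\rho(a,b)+\theta^2a$ whenever $\theta\le1/2$. If $W\ge c$, apply this with $\theta=c^2(W-1)/W$. If $W<c$, use $(W-1)(g^+-g^-)\le g^-$. We obtain
$$x_k-1\le c^{-2}s_k+\mathsf E_k[g^-F(W)]+o(1),\qquad F(W)=\chi(W)+\frac{c^2(W-1)^2}{\max(W,c)}.$$
Here $\chi$ equals 1 on $[0,c]$, vanishes on $[2c,\infty)$, and is linear in between.

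The measure with density $g^-$ is within $o(1)$ in total variation of the law of $S_{k-1}$ together with a uniform outside node $j$. Under the coupling, $W-W'\to0$ in probability, where $W'=1+\zeta_j/k$ is computed from the first $k-1$ labels. Now $F(W)-c^2W$ is bounded and Lipschitz, and $\mathsf E_k[g^-W]=\mathbb EW'=1$. Hence
$$x_k-1\le c^{-2}s_k+c\,\mathbb E(W'-1)^2+\mathbb P(W'<2c)+o(1).$$
Multiply by $k^2\mathbb P(N_t=k)$ and sum, using $\mathbb P(N_t=k)\le\mathbb P(N_t=k-1)$. With (13), this yields
$$\tfrac12e^t\Psi(t)\le c^{-2}\sum_k\mathbb P(N_t=k)k^2s_k+\frac1n\sum_j\big(c\,\nu_j(t)+\ell_j(t)\big)+o(1),\tag{15}$$
where
$$\ell_j(t)=\mathbb E\big[(N_t+1)^2;\ N_t+1+\zeta_j<2c(N_t+1)\big].$$

**Step 5: The lower tail.** We claim that, with $\nu=\nu_j(t+1)$,
$$\ell_j(t)\lesssim\nu\big(c+\min\{1,\sqrt\nu\,e^{-t}\}\big).\tag{16}$$

At time $t+1$, the families descended from the children of the source form a Poisson process. The expected number of families of size $m$ is at most $1/m$. A family of size $m$ contributes at least $-m$ to $\zeta_j$. Call it *poor* if it contributes less than $-m/2$. Let $B$ and $R$ be the total sizes of the poor families and of the others. These are independent.

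By the variance formula for Poisson sums, the expected sum of the squared sizes of poor families is at most $4\nu$. Splitting the sizes at $2\sqrt\nu$ gives $\mathbb EB\le4\sqrt\nu$, and hence $\mathbb EB^2\le20\nu$. By independence and Markov's inequality,
$$\mathbb P(1+R\le y)\le2\,\mathbb P(N_{t+1}+1\le y+8\sqrt\nu)\le2(y+8\sqrt\nu)e^{-t-1}.$$

At time $t+1$, the event defining $\ell_j$ implies $1+R<8cB\le B$. Furthermore,
$$\mathbb P(N_t=k)\le\exp(1-ke^{-t}/2)\,\mathbb P(N_{t+1}=k),$$
and the labels are independent of the population size. Therefore
$$\ell_j(t)\lesssim\mathbb E\Big[B^2\exp(-Be^{-t}/2)\min\{1,(cB+\sqrt\nu)e^{-t}\}\Big],$$
which proves (16).

**Step 6: Conclusion.** By (14) and $\Psi(t)\lesssim e^{t/2}$, we have $\sqrt{\nu_j(t+1)}\,e^{-t}\lesssim\sqrt{\kappa_j}\,e^{-t/4}$, apart from the negligible errors. Since the $\kappa_j$ are uniformly integrable, there is a $t_0(c)$ such that for $t\ge t_0(c)$ the average over $j$ in (15) is $\lesssim ce^t(1+\Psi(t))+o(1)$. For $c$ small enough, the term in $\Psi$ can be absorbed:
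$$\Psi(t)\lesssim c^{-2}\sum_ke^{-t}\mathbb P(N_t=k)k^2s_k+c+o(1).$$

The sum of $e^{-t}\mathbb P(N_t=k)k^2$ over integers $t\ge1$ is bounded uniformly in $k$. Averaging over $T$ consecutive large integers gives
$$\Psi(1)\lesssim c^{-2}G/T+c+o(1).$$
Let $n\to\infty$, then $T\to\infty$, and then $c\to0$. We find that $\Psi(1)\to0$.

For each small $\delta>0$, there is thus an $s\in[\delta,2\delta]$ with $\Phi(s)=o(1)$. For this $s$,
$$|e^{sM^T}e^{sM}-I|=o(1),\qquad e^{sM^T}e^{sM}-I=s(M+M^T)+O(s^2).$$
Hence $|M+M^T|\to0$, and property 1 gives $\sum_{ij}|A_{ij}|=o(n)$. By the coupling and the $L^2$ bound on pair densities, $w(S_k)/w_k\to1$ in probability. This ratio also has bounded mean.

Finally, $\mathsf E_k[Wg^+w_k/w(S)]=\langle1\rangle_k$. Jensen's inequality gives
$$d_k-d_{k-1}\le\log\langle1\rangle_k+\mathbb E\log\frac{w(S_k)}{w_k}\le o(1).$$
Induction on $k$ completes the proof. ∎

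### C. Proof of Proposition 2

We now track the one-node and two-node marginals of $S_k$ across all levels. Every error is bounded by a multiple of
$$\omega=\sqrt G+\varepsilon,$$
so the argument applies however close the network is to balance.

Put $M=P-P^*$. Then $M\mathbf1=0$, $M+M^T=A$, and $M^T\mathbf1=A\mathbf1=u$. Nonnegativity of the rates gives $|M_{ij}|\le\beta+|A_{ij}|$. Let $X$ be the indicator vector of a $k$-set, and let $Y=X-(k/n)\mathbf1$. We use
$$r_k\asymp\min(k+1,n-k),\qquad w_k\asymp k^2/n,\qquad t_k\asymp k/n,\qquad|t_k-t_{k-1}|\lesssim1/n.$$
By Lemma 1, $x_k$ and $\langle1\rangle_k$ are bounded.

**Step 1: Quadratic forms.** Let $\mathcal B$ be the space of symmetric matrices with zero diagonal and zero row sums. Write $C^\circ$ for the orthogonal projection of $C$ onto $\mathcal B$.

Suppose that $C$ is symmetric, has diagonal vector $m$, and satisfies $\mathbf1^TC\mathbf1=0$. The off-diagonal entries of $C-C^\circ$ have the form $y_i+y_j$. Solving for $y$ from the row sums gives
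$$X^TCX=X^TC^\circ X+\Big(m+\frac{2(k-1)}{n-2}(C\mathbf1-m)\Big)\cdot Y+\frac{k(n-k)}{n(n-1)}\operatorname{tr}C.\tag{17}$$
In particular, $\varepsilon^2=|A^\circ|^2+2|u|^2/(n-2)$, and
$$w(S)-w_k=r_k-r(S)=\tfrac12X^TAX=\tfrac12X^TA^\circ X+\frac{k-1}{n-2}\,u\cdot Y.\tag{18}$$
Together with (7), this gives, for $1\le k<n$,
$$x_k-1=\frac{k+1}{2w_kr_k}\langle X^TAX\rangle_k.\tag{19}$$

For a uniform $k$-set, $B\in\mathcal B$ and $v\perp\mathbf1$, the variables $X^TBX$ and $v\cdot Y$ have mean zero. Their variances are
$$\frac{2k(k-1)(n-k)(n-k-1)}{n(n-1)(n-2)(n-3)}|B|^2\qquad\text{and}\qquad\frac{k(n-k)}{n(n-1)}|v|^2.$$
Consequently,
$$\operatorname{sd}(w)\Big(\frac1{w_k}+\frac1{r_k}\Big)\lesssim\frac\varepsilon k+\frac{|u|}{\sqrt{k(n-k)}}.\tag{20}$$

One jump of the chain maps $q_{k-1}$ to $q_k$. It maps $\pi_{k-1}$ to the law with density $w/w_k$, whose Hellinger distance from $\pi_k$ is at most the left side of (20). Data processing and the triangle inequality give
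$$\eta_k:=\big|\sqrt{q_k}-\sqrt{\pi_k}\big|\lesssim\varepsilon\log(k+1)+|u|.\tag{21}$$
Note that $\eta_{k-1}^2=\mathsf E_k[W(\sqrt{g^-}-1)^2]$.

**Step 2: A recursion for moments.** For a function $\theta$ on transitions, define
$$\mathsf N_k(\theta)=\mathsf E_k[W(g^+-g^-)\theta].$$
Since $\rho(a,b)\ge(\sqrt b-\sqrt a)^2$, Cauchy–Schwarz gives
$$|\mathsf N_k(\theta)|^2\le2s_k\mathsf E_k[W(g^++g^-)\theta^2],\qquad|\mathsf N_k(\theta)|\le2\sqrt{s_k\mathsf E_k[Wg^\pm\theta^2]}+s_k\|\theta\|_\infty.\tag{22}$$
The second bound holds with either sign.

Given a set function $\psi$, put $\theta_j(S)=\psi(S\cup\{j\})-\psi(S\setminus\{j\})$ and
$$\delta_k=\mathbb E\psi(S_k)-\mathbb E\psi(S_{k-1})=\mathsf E_k[Wg^-\theta].$$
Separating useful from wasted messages gives, for $1\le k<n$,
$$(1-t_k)\delta_{k+1}+t_k\delta_k=\frac{\langle\sum_j\Lambda_j\theta_j\rangle_k}{k+1}-t_k\mathsf N_k(\theta),\qquad\langle\psi\rangle_k=\mathbb E\psi(S_k)+t_k\mathsf N_k(\psi).\tag{23}$$
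By Cauchy–Schwarz we also have
$$|\delta_k|\le|\mathsf E_k[W\theta]|+\eta_{k-1}\sqrt{2\mathsf E_k[W(g^-+1)\theta^2]}.\tag{24}$$

**Lemma 2.** *Let $\mathcal K$ be a linear map on a Euclidean space, with $\|\mathcal K\|\lesssim1$ and $|v\cdot\mathcal Kv|\le|v|^2/4$ for all $v$. Suppose that $Q_0=Q_1=0$, that $\delta_k=Q_k-Q_{k-1}$, and that*
$$(1-t_k)\delta_{k+1}+t_k\delta_k=f+\frac{\mathcal KQ_k}{k+1}+e_k\qquad(1\le k<K),$$
*where $K\le n$. Then, with $\bar f=(I-\mathcal K)^{-1}f$, for $1\le k\le K$,*
$$|Q_k-k\bar f|\lesssim k^{1/4}|f|+\frac kn|\delta_k|+\sum_{l<k}\Big(\frac kl\Big)^{1/4}\Big(|e_l|+\frac{|\delta_l|}n\Big).$$

*Proof.* Put $R_k=Q_k-k\bar f-t_{k-1}(\delta_k-\bar f)$. Then $R_1=-\bar f$, and substitution gives
$$R_{k+1}=\Big(I+\frac{\mathcal K}{k+1}\Big)R_k+e_k+O\Big(\frac{|f|}k+\frac{|\delta_k|}n\Big).$$
The matrix in parentheses has norm at most $1+1/(4k)+O(k^{-2})$. Iterating proves the claim. ∎

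**Step 3: One-node marginals.** Put $\kappa=2+|u|$. This bounds every $\Lambda_j$, and $\kappa\lesssim\sqrt n$. Take $\psi=v\cdot Y$ for a unit vector $v\perp\mathbf1$. Then $\theta_j=v_j$ and
$$\sum_j\Lambda_jv_j=v\cdot\big((M^T-\beta I)Y+(k/n)u\big).$$
We have
$$|\psi|\le\sqrt k,\qquad\mathsf E_k[Wg^+v_j^2]\lesssim\kappa/w_k,\qquad\mathsf E_k[Wg^-v_j^2]\lesssim\kappa/r_{k-1},\qquad w_k+r_{k-1}\ge k.$$

By (22) and (23), the vectors $Q_k=n\mathbb EY(S_k)$ satisfy Lemma 2 with $K=n$, $f=u$, $\mathcal K=M^T-\beta I$ on $\mathbf1^\perp$, and
$$|e_k|\lesssim\sqrt{\kappa ks_k}+ks_k+|u|\big(1/k+|x_k-1|\big).$$
The condition on $\mathcal K$ holds because $v\cdot\mathcal Kv=v^TAv/2-\beta$ for unit $v$.

Direct averaging gives $n|\mathsf E_k[Wv_j]|\le|u|$. Thus (24) yields
$$|Q_k-Q_{k-1}|\lesssim|u|+n\eta_{k-1}\sqrt{\kappa/r_{k-1}}.$$
At level $n$ we have $g^+=1$, so (22) also gives
$$|Q_n-Q_{n-1}|\lesssim|u|+\sqrt{\kappa ns_n}+ns_n.$$

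Now use $Q_n=0$. Lemma 2 and Cauchy–Schwarz give
$$n|u|\lesssim n\sqrt{\kappa G}+nG+n^{3/4}(\varepsilon\log n+|u|).$$
It follows that
$$|u|\lesssim\omega,\qquad\kappa\lesssim1.\tag{25}$$
Applying the lemma at a general level, and using (23), we obtain
$$|\mathbb EY(S_k)|\lesssim\frac{k\omega}n\Big(1+\frac{\log(k+1)}{\sqrt{r_{k-1}}}\Big),\qquad|\langle Y\rangle_k-\mathbb EY(S_k)|\lesssim\frac kn\sqrt{ks_k}.\tag{26}$$

Also, $|X^TAX|\le\min\{\varepsilon k,(\varepsilon+2|u|)(n-k)\}$. By (18) and (25),
$$r(S)=r_k(1+O(\omega))\quad\text{for every }S\ne\mathcal N.\tag{27}$$
So for nonnegative functions, $\langle\cdot\rangle_k$ and expectation under $q_k$ agree within a factor of 2.

**Step 4: Two-node marginals.** Let $K=\lceil0.9n\rceil$, and consider $k\le K$. On this range the first bound in (26) is $O(k\omega/n)$. Define $D_k\in\mathcal B$ by
$$\operatorname{tr}(BD_k)=n\mathbb E[X^TBX](S_k)\qquad(B\in\mathcal B).$$
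Put $Z=\max_{k\le K}|D_k|/k$ and $\Gamma_k=\langle YY^T\rangle_k$. Applying (17) to $vv^T$ for unit $v\perp\mathbf1$, and using (26) and (27), gives
$$\|\Gamma_k\|\lesssim(1+Z)k/n.$$

Take $\psi=X^TBX/2$ with $B\in\mathcal B$ and $|B|=1$. Then $\theta_j=(BY)_j$ and $|\psi|\le\sqrt k\,|BY|$. We have $\langle|BY|^2\rangle_k\le\|\Gamma_k\|$. So (22) and (25) give
$$nt_k|\mathsf N_k(\theta)|+\frac{nt_k}k|\mathsf N_k(\psi)|\lesssim\sqrt{(1+Z)ks_k}.\tag{28}$$

Next,
$$2\sum_j\Lambda_j\theta_j=X^TCX-2\beta X^TBX,\qquad C=MB+BM^T.$$
This matrix satisfies $\operatorname{tr}C=\operatorname{tr}(A^\circ B)$ and $C\mathbf1=Bu$. Its diagonal has norm $O(\varepsilon+n^{-1/2})$, because this bounds the norm of every row of $M$.

Define $\mathcal K$ on $\mathcal B$ through its adjoint, $\mathcal K^*B=C^\circ-2\beta B$. Then $\|\mathcal K\|\lesssim1$ and $\operatorname{tr}(B\,\mathcal KB)=\operatorname{tr}(AB^2)-2\beta=o(1)$. By (17), (23), (26) and (28), the sequence $D_k$ satisfies Lemma 2 with $f=A^\circ$ and
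$$|e_k|\lesssim\sqrt{(1+Z)ks_k}+\omega\big(\varepsilon+1/k+k/n\big).$$

The quantity $\mathsf E_k[W\theta]$ is the mean of $\psi$ under the density $w/w_k$, minus its mean under $\pi_{k-1}$. By (20), it is $O(\omega/n)$. Thus (21) and (24) give
$$|D_k-D_{k-1}|\lesssim\omega\log n\,\sqrt{(1+Z)n}.$$

Set $y_k=k^{-3/4}\sum_{l\le k}l^{1/4}\sqrt{s_l}$. By Cauchy–Schwarz,
$$y_k\lesssim\sqrt G,\qquad\sum_{k\le K}y_k/k\lesssim\sqrt{G\log n}.$$
Lemma 2 yields
$$\Big|\frac{D_k}k-\bar f\Big|\lesssim\sqrt{1+Z}\Big(y_k+\frac{\omega\log n}{\sqrt n}\Big)+\omega\Big(\varepsilon+k^{-3/4}+\frac kn\Big).$$
Taking the maximum over $k$ shows that $Z\lesssim1$.

Substitute in (19), using (18), (23), (26) and (28). For some $\alpha_k\asymp1$,
$$x_k-1=\frac{\alpha_k}k\big(\operatorname{tr}(A^\circ\bar f)+\epsilon_k\big),$$
where
$$|\epsilon_k|\lesssim\varepsilon\big(y_k+\sqrt{ks_k}\big)+\varepsilon\omega\Big(\varepsilon+k^{-3/4}+\frac kn+\frac{\log n}{\sqrt n}\Big)+\frac{k\omega}n\big(\omega+\sqrt{ks_k}\big).$$
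Since $A^\circ=(I-\mathcal K)\bar f$, the main term satisfies $\operatorname{tr}(A^\circ\bar f)\asymp|A^\circ|^2=\varepsilon^2-O(\omega^2/n)$. Summing over $k$ and using (5), we obtain
$$\varepsilon^2\log n\lesssim G+d_K+\varepsilon\sqrt{G\log n}+\varepsilon^2\omega\log n+\omega^2,\tag{29}$$
$$d_k\le\sum_{l\le k}(x_l-1)\lesssim\varepsilon\omega\log(k+1)+\omega^2k/n\qquad(k\le K).\tag{30}$$

**Step 5: The last levels.** We show that
$$d_k\lesssim\omega^2\qquad(k\ge K).\tag{31}$$

The coordinates of a uniform $k$-set are negatively associated [12]. Applying Hoeffding's lemma to the positive and negative parts of a unit vector $v$ shows that $v\cdot Y$ is sub-Gaussian with an absolute constant. The variational formula for relative entropy and (27) then give
$$\|\Gamma_k\|\lesssim1+d_k.$$

For a transition at level $k>K$, put
$$z=(AX)_j+u_j=(AY)_j+(1+k/n)u_j=2u_j-\sum_{i\notin S}A_{ij}.$$
Since $A_{ij}\ge-2\beta$ and $n-k\le n/10$, we have $z\le1$. Since $\lambda_{ij}\le A_{ij}+2\beta$, we also have $\Lambda_j(S)\ge3/4+z$ for large $n$. We claim that
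$$z(g^+-g^-)\ge-3z^2g^+-8W\rho(g^-,g^+).\tag{32}$$
If $W\ge1/4$, this follows from
$$g^+-g^-=2\sqrt{g^+}\big(\sqrt{g^+}-\sqrt{g^-}\big)-\big(\sqrt{g^+}-\sqrt{g^-}\big)^2.$$
If $W<1/4$, then $z<-0.4$, and the left side of (32) is at least $zg^+\ge-3z^2g^+$.

Averaging (32) gives
$$\mathsf E_k[z(g^+-g^-)]\ge-O\Big(s_k+\frac{\varepsilon^2(1+d_k)+\omega^2}n\Big).$$
On the other hand, summing $z$ over $j$ and using (19) gives the identity
$$\frac{\mathsf E_k[z(g^+-g^-)]}{c_{k-1}}=2(1-t_k)(x_k-1)+2t_{k-1}(x_{k-1}-1)+\frac{u\cdot\langle Y\rangle_k}{w_k}.$$

Fix $K\le m<n$ and sum over $m<k\le n$. By (25) and (26), the last terms contribute $O(\omega^2)$. By (5), the other terms contribute
$$2t_m(x_m-1)+2\sum_{k>m}(x_k-1)\le2G-2t_md_{m-1}.$$
Hence
$$d_{m-1}\lesssim\omega^2+\varepsilon^2\max_{k\ge K}d_k.$$
Also $d_{n-1}=s_n\le G$, by (5). Since $\varepsilon\to0$, this proves (31).

**Step 6: Conclusion.** Insert (31) in (29). Since $\omega^2\le2G+2\varepsilon^2$ and $\omega\to0$, we obtain $\varepsilon^2\log n\lesssim G$. Thus $\omega^2\lesssim G$, and (25) gives $|u|^2\lesssim G$. Finally, (30) and (31) give
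$$\sum_k\frac{d_k}{k^2}\lesssim\varepsilon\omega+\frac{\omega^2\log n}{n}\lesssim\frac{G}{\sqrt{\log n}}.$$
By (9), $\mathcal E\ge G/7$ for large $n$. ∎

## VII. Conclusion

For a uniform source and all sufficiently large $n$, the minimum average version age under a per-node budget is exactly $a_n\lambda_{00}/\lambda$. It is attained by the balanced networks and by no others. The result needs no symmetry of the links and no constraint on receive rates.

Two cases are not settled exactly. The threshold $n_0$ comes from a compactness argument and is not explicit, so we have not proved exact optimality for every $n$. We have also not proved that a uniform source is optimal when its rates may be chosen together with the gossip rates. In both cases, Theorem 1 shows that any gain over the complete graph is less than $3\lambda_{00}/(2\lambda n)$.

## References

[1] R. D. Yates, "The age of gossip in networks," in *Proc. IEEE ISIT*, 2021. arXiv:2102.02893.

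[2] T. J. Maranzatto and M. Michelen, "Age of gossip from connective properties via first passage percolation," arXiv:2409.12710.

[3] P. Kaswan, P. Mitra, A. Srivastava, and S. Ulukus, "Age of information in gossip networks: A friendly introduction and literature survey," arXiv:2312.16163.

[4] B. Buyukates, M. Bastopcu, and S. Ulukus, "Version age of information in clustered gossip networks," arXiv:2109.08669.

[5] A. Srivastava and S. Ulukus, "Network connectivity–information freshness tradeoff in information dissemination over networks," arXiv:2405.19310.

[6] T. J. Maranzatto, "Age of gossip in random and bipartite networks," arXiv:2401.11580.

[7] P. Mitra and S. Ulukus, "Age-aware gossiping in network topologies," arXiv:2304.03249.

[8] A. Srivastava, T. J. Maranzatto, and S. Ulukus, "Age of gossip with time-varying topologies," arXiv:2411.04114.

[9] G. Fibich and T. Levin, "Universal bounds for spreading on networks," arXiv:2312.05450.

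[10] G. E. Crooks, "Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences," *Phys. Rev. E*, vol. 60, pp. 2721–2726, 1999.

[11] N. Alon, S. Hoory, and N. Linial, "The Moore bound for irregular graphs," *Graphs Combin.*, vol. 18, pp. 53–57, 2002.

[12] K. Joag-Dev and F. Proschan, "Negative association of random variables with applications," *Ann. Statist.*, vol. 11, pp. 286–295, 1983.
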